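\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Generalized Unitarity and Reciprocity Relations in Arbitrary Dimensions and Their Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one dimension, real and $\cP\cT$-symmetric potentials share the identity $T(-k)=T(k)^*$ and the generalized unitarity and reciprocity relations that follow from it. We extend these relations to every dimension $d$, where they read $\Delta_N(-k)=\Delta_N(k)^*$ for the $N\times N$ principal minors $\Delta_N$ of the scattering amplitude, and prove their converse. For $d\geq3$, a bounded finite-range potential that obeys the relations with $N\leq3$, at a single wavenumber and within an arbitrarily narrow cone of directions, is either real or $\cP\cT$-symmetric. Under a mild condition at zero energy, the relations with $N\leq2$ on an interval of wavenumbers suffice. For $d=2$ the converse holds on an interval of wavenumbers but fails at a single one. For $d=1$ it fails even if the relations hold for all wavenumbers and all real coupling constants, contrary to a proposal in [Z.~Ahmed, J.~Phys.~A \textbf{45} (2012) 032004].
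\end{abstract}

Complex scattering potentials need not conserve flux. This allows them to have spectral singularities \cite{prl-2009}, to absorb coherent waves perfectly \cite{cpa}, and to be invisible from one side only \cite{lin}. The $\cP\cT$-symmetric ones stand out because their scattering data obey substitutes for the unitarity and reciprocity relations of real potentials. It is natural to ask what becomes of these substitutes beyond one dimension, and whether they can be used to recognize the symmetry from scattering data.

Let $R^{l/r}(k)$ and $T(k)$ be the reflection and transmission amplitudes of a potential on the line. For $\cP\cT$-symmetric potentials, Ge, Chong, and Stone \cite{Ge-2012} found the conservation law $|T|^2\pm|R^lR^r|=1$, and Ahmed \cite{ahmed} conjectured that $|T(-k)|=|T(k)|$ and $|R^l(-k)|=|R^r(k)|$. Mostafazadeh \cite{jpa-2014} proved this conjecture and showed that real and $\cP\cT$-symmetric potentials both satisfy
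\begin{align}
&T(-k)=T(k)^*,\qquad |R^l(-k)|=|R^r(k)|,\label{e1}\\
&R^{l/r}(k)R^{l/r}(-k)+|T(k)|^2=1.\label{e2}
\end{align}
He later observed that (\ref{e2}) requires no symmetry if $|T(k)|^2$ is replaced by $T(k)T(-k)$ \cite{gen-2017,review}. Conservation laws for multichannel $\cP\cT$-symmetric systems are given in Refs.~\cite{schomerus,Ge-2015}, and the reciprocity theorem for complex potentials in two and three dimensions in Ref.~\cite{LM-rec}.

These works deduce identities from a symmetry. In the opposite direction, Ref.~\cite{ahmed} proposes that $|T(-k)|\neq|T(k)|$ unless the potential is real or $\cP\cT$-symmetric. We know of no proof of a converse to (\ref{e1}) and (\ref{e2}), or to an analog of them, in any dimension. Our aim is to find the $d$-dimensional form of these relations and to decide for each $d$ whether it has a converse.

Throughout, a potential is a bounded measurable function $v:\R^d\to\C$ with compact support in an open ball $B$. We call it $\cP\cT$-symmetric if $v(2c-x)^*=v(x)$ for some center $c\in\R^d$. For $p\in\C^d$ we put $e_p(x):=e^{ip\cdot x}$. The dot product is bilinear, and $|p|$ is the Hermitian norm. For $k>0$, let $G_k$ be the outgoing fundamental solution of $-\nabla^2-k^2$, and let $G_{-k}:=G_k^*$ be the incoming one. For $d\geq3$, let $G_0$ be the Newton kernel. The same symbols denote the corresponding convolution operators on $L^2(B)$.

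We call $k$ \emph{regular} if $1+G_kv$ is invertible, and call $k>0$ \emph{admissible} if both $k$ and $-k$ are regular. The latter excludes only spectral singularities and their time reversals. For regular $k$ we define
\be
\cV_k:=v(1+G_kv)^{-1},\qquad t_v(k;p,q):=\int_B e_p\,\cV_k e_q\,dx .
\label{t-def}
\ee
The scattering amplitude for the incident direction $n$ and the outgoing direction $n'$ is
\be
f(k;n',n):=-i\kappa(k)\,t_v(k;-kn',kn),\qquad \kappa(k):=\frac{|k|^{d-1}}{2(2\pi)^{d-1}k}.
\label{f-def}
\ee
It is normalized so that the $S$-matrix is the identity plus the operator with kernel $f$. For $d=1$ this means that $T=1+f(k;\pm1,\pm1)$, $R^l=f(k;-1,1)$, and $R^r=f(k;1,-1)$. The relations we study are
\be
\Delta_N(-k;n_1,\dots,n_N)=\Delta_N(k;n_1,\dots,n_N)^*,
\label{U}
\ee
where $\Delta_N(k;n_1,\dots,n_N):=\det[f(k;n_i,n_j)]_{i,j=1}^N$. Fix any nonempty open set $\Omega$ of unit vectors. We prove the following statements.
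\begin{itemize}
\item[(A)] In every dimension, real and $\cP\cT$-symmetric potentials satisfy (\ref{U}) for all $N$, all directions, and all admissible $k$. For any potential, the case $N=1$ is equivalent to the generalized unitarity relation
\be
2\,{\rm Re}\,f(k;n,n)+\int_{S^{d-1}}f(-k;m,n)f(k;m,n)\,dm=0 .
\label{optical}
\ee
For $d=1$, the family (\ref{U}) is equivalent to (\ref{e1}) and (\ref{e2}).

\item[(B)] Let $d\geq3$. If (\ref{U}) holds for $N\leq3$ and all $n_i\in\Omega$ at one admissible $k$, then $v$ is real or $\cP\cT$-symmetric.

\item[(C)] Let $d\geq3$. Suppose that $0$ is regular and that the solution of $\psi_0=1-G_0*(v\psi_0)$ is not identically $1$ outside $B$. (For $d=3$ the latter holds whenever the scattering length is nonzero.) If (\ref{U}) holds for $N\leq2$ and all $n_i\in\Omega$ on a set of admissible wavenumbers with a positive accumulation point, then $v$ is real or $\cP\cT$-symmetric.

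\item[(D)] Let $d=2$. If (\ref{U}) holds for $N\leq3$ and all $n_i\in\Omega$ on a set of admissible wavenumbers with a positive accumulation point, then $v$ is real or $\cP\cT$-symmetric. However, for each $k>0$ there are smooth potentials with neither symmetry that satisfy (\ref{U}) at $k$ for all $N$ and all directions.

\item[(E)] Let $d=1$. There are potentials with neither symmetry such that all their real multiples satisfy (\ref{e1}) and (\ref{e2}) at all admissible $k$.
\end{itemize}
The main result is (B). For $d\geq3$, the full amplitude at one energy is known to determine the potential \cite{SU,novikov,nachman}. This does not give (B), because the minors are unchanged when $f(k;n',n)$ is multiplied by $g(n')/g(n)$ for an arbitrary function $g$. We must show that such a factor can only come from a translation of the potential. In two dimensions this is false, which accounts for the second half of (D).

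We start with the transformation rules of the amplitude. Since $G_k$ is even, $\cV_k$ equals its transpose, and $t_v(k;p,q)=t_v(k;q,p)$. This is the reciprocity theorem. Let $\check v(x):=v(-x)$ and $v_a(x):=v(x-a)$ for $a\in\R^d$. Directly from (\ref{t-def}),
\begin{align}
t_v(-k;p,q)^*&=t_{v^*}(k;-p^*,-q^*),\label{conj}\\
t_{\check v}(k;p,q)&=t_v(k;-p,-q),\label{par}\\
t_{v_a}(k;p,q)&=e^{ia\cdot(p+q)}\,t_v(k;p,q).\label{trans}
\end{align}
Thus $f_v(-k;n',n)^*=f_{v^*}(k;n',n)$, and (\ref{U}) states that \emph{$v$ and $v^*$ have the same principal minors at the wavenumber $k$}. Parity transposes $f$, and a translation multiplies it by $e^{ika\cdot(n-n')}$. There are two cases to consider.
\begin{itemize}
\item If $v$ is real, then $f(-k;n',n)^*=f(k;n',n)$, and (\ref{U}) follows.
\item If $v$ is $\cP\cT$-symmetric about $c$, then
\[
f(-k;n',n)^*=e^{2ikc\cdot(n-n')}f(k;n,n').
\]
Determinants are unaffected by transposition and by diagonal similarity, so (\ref{U}) follows again. We also obtain $|f(-k;n',n)|=|f(k;n,n')|$, which extends Ahmed's relations to $d$ dimensions.
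\end{itemize}

For $k>0$ we have $G_k-G_{-k}=i\kappa(k)\int e_{km}\,dm$ and $\cV_k-\cV_{-k}=-\cV_{-k}(G_k-G_{-k})\cV_k$. Hence every potential satisfies
\be
t_v(k;p,q)-t_v(-k;p,q)=-i\kappa(k)\int t_v(-k;p,km)\,t_v(k;-km,q)\,dm .
\label{res}
\ee
For $p=-kn$ and $q=kn$ this becomes
\be
f(k;n,n)+f(-k;n,n)+\int f(-k;m,n)f(k;m,n)\,dm=0 .
\label{univ}
\ee
Therefore (\ref{optical}) is equivalent to (\ref{U}) with $N=1$. For real $v$ it is the optical theorem.

For $d=1$, Eq.~(\ref{univ}) reads $T(k)T(-k)+R^{l/r}(k)R^{l/r}(-k)=1$. Since $T\neq0$, Eq.~(\ref{e2}) is equivalent to $T(-k)=T(k)^*$, which is (\ref{U}) with $N=1$. With $D:=T^2-R^lR^r$, every potential satisfies $T(-k)=T(k)/D(k)$ and $R^l(-k)=-R^r(k)/D(k)$ \cite{jpa-2014}. So $T(-k)=T(k)^*$ implies $|D|=1$ and $D(-k)=D(k)^*$. The first of these gives the remaining relation in (\ref{e1}). The second gives (\ref{U}) with $N=2$, because $\Delta_2(k;1,-1)=D-2T+1$. The higher minors vanish. This proves (A).

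We now turn to the converse. We may assume that $v\neq0$, and until we reach (E) we take $d\geq2$. Let $k\geq0$, with $k=0$ allowed only if $d\geq3$, and put
\[
\Sigma_k:=\{p\in\C^d\,:\,p\cdot p=k^2\}.
\]
Then $\Sigma_k\setminus\{0\}$ is a connected complex manifold of dimension $d-1$. For $k>0$, a holomorphic function on $\Sigma_k$ is determined by its values on any nonempty open subset of the real sphere. Let $\cH_k$ be the space of solutions of $(\nabla^2+k^2)h=0$ on $\R^d$, with the topology of locally uniform convergence. We use the following standard facts.
\begin{itemize}
\item[(F1)] For each $p\in\C^d$, the operator $L_p:=-\nabla^2-2ip\cdot\nabla$ has a fundamental solution $g_p$ such that
\be
\|g_p*u\|_{L^2(B)}\leq\frac{C}{1+|p|}\,\|u\|_{L^2(B)}
\label{hor}
\ee
for all $u$ supported in $\overline B$, with $C$ independent of $p$. Indeed, H\"ormander's regular fundamental solution of a second-order operator with symbol $\ell$ satisfies this bound with $1+|p|$ replaced by $\inf_{\xi\in\R^d}\tilde\ell(\xi)$, where $\tilde\ell^{\,2}:=\sum_\alpha|\partial^\alpha\ell|^2$ and $C$ depends only on $B$ \cite[Thms.~10.2.1 and 10.3.7]{hormander}. Here $\ell(\xi)=(\xi+p)\cdot(\xi+p)-p\cdot p$, so $\tilde\ell\geq2$. If $|\xi+p|\geq|p|/2$, then $|\nabla\ell|\geq|p|$. Otherwise $|{\rm Im}\,p|<|p|/2$, so that $|p\cdot p|\geq|p|^2/2$ and $|\ell|\geq|p|^2/4$.

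\item[(F2)] If a compactly supported distribution $\sigma$ annihilates $e_p$ for all $p\in\Sigma_k$, then $\sigma=(-\nabla^2-k^2)\nu$ with $\nu$ supported in the convex hull of the support of $\sigma$. This follows from \cite[Thm.~7.3.2]{hormander}, since $p\cdot p-k^2$ has no repeated factor. By the Hahn--Banach theorem, these $e_p$ span a dense subspace of $\cH_k$.

\item[(F3)] Every $h\in\cH_k$ extends to an entire function on $\C^d$, and $h\mapsto h(\cdot+a)$ is continuous on $\cH_k$ for each $a\in\C^d$. To see this, apply the Poisson formula in large balls to the harmonic function $h(x)e^{ky}$ on $\R^{d+1}$.

\item[(F4)] The compact operator $G_k$ extends holomorphically from $k>0$ to ${\rm Re}\,k>0$, and its norm is $O(1/k)$ as $k\to+\infty$ \cite{agmon}. Hence all large $k$ are admissible, and $t_v$ is meromorphic in $k$ by the analytic Fredholm theorem. For $d\geq3$, $G_{\pm k}\to G_0$ in norm as $k\to0$.
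\end{itemize}

Our first step concerns plane waves that pass the potential without being scattered. Let $X$ be the space of functions in the Sobolev space $H^2(\R^d)$ that are supported in $\overline B$. Let $\cN_v$ be the set of $p\in\C^d$ for which
\be
(L_p+v)r=-v
\label{r-eq}
\ee
has a solution $r\in X$. For such $p$, the function $e_p(1+r)$ solves the Schr\"odinger equation at the energy $p\cdot p$ and equals $e_p$ outside $B$.
\begin{itemize}
\item[(L1)] \emph{The set $\cN_v$ is closed and discrete in $\C^d$. If $k$ is regular and $p\in\Sigma_k\setminus\cN_v$, then $t_v(k;p,\cdot)$ does not vanish identically on $\Sigma_k$.}
\end{itemize}
Consider $A(p):=L_p+v$ as a map from $X$ to $L^2(B)$. It is injective by unique continuation. It has closed range, because $\|r\|_{H^2}\leq C_p(\|A(p)r\|_{L^2}+\|r\|_{H^1})$ and $X$ embeds compactly in $H^1$. Thus $A(p_0)$ has a bounded left inverse $W_0$ for each $p_0$, and $W(p):=[W_0A(p)]^{-1}W_0$ is a holomorphic left inverse of $A(p)$ near $p_0$. Near $p_0$ the set $\cN_v$ is given by the holomorphic equation $A(p)W(p)v=v$. So $\cN_v$ is a closed analytic subset of $\C^d$, and the unique solution $r_p=-W(p)v$ of (\ref{r-eq}) is holomorphic on it.

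Since $r_p$ has compact support, $r_p=-g_p*[v(1+r_p)]$. By (\ref{hor}), $\|r_p\|_{L^2}\to0$ as $p\to\infty$ in $\cN_v$. Suppose that $\cN_v$ has an irreducible component $Z$ of positive dimension. Then $Z$ is unbounded, and for each $u\in L^2(B)$ the function $p\mapsto\int ur_p\,dx$ is holomorphic on $Z$ and tends to zero at infinity. By the maximum principle for analytic sets \cite{chirka}, it vanishes. Hence $r_p=0$ on $Z$, and (\ref{r-eq}) gives $v=0$, a contradiction. So $\cN_v$ is discrete.

Finally, suppose that $p\in\Sigma_k$ and that $t_v(k;p,\cdot)$ vanishes on $\Sigma_k$. Then (F2) applies to $\sigma:=\cV_ke_p$ and shows that $G_k*\sigma=\nu$ is supported in $B$. The scattering solution $e_p-G_k*\sigma$ therefore equals $e_p$ outside $B$, so $p\in\cN_v$. This proves (L1).

For the next two steps, let $w$ be a second potential, let $k\geq0$ be regular for both $v$ and $w$, and write $t(p,q):=t_v(k;p,q)$ and $s(p,q):=t_w(k;p,q)$. These are entire functions of exponential type in $p$ and $q$. Suppose that there is a meromorphic function $\gamma$ on $\Sigma_k\setminus\{0\}$ with
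\be
s(p,q)=\gamma(p)\gamma(q)\,t(p,q),\qquad \gamma(p)\gamma(-p)=1 .
\label{gauge}
\ee
\begin{itemize}
\item[(L2)] \emph{Assume (\ref{gauge}). If $k=0$, assume also that $0\notin\cN_v$, and if $d=2$, that $\cN_v\cap\Sigma_k=\emptyset$. Then there is $a\in\C^d$ such that}
\be
s(p,q)=e^{ia\cdot(p+q)}\,t(p,q)\quad\mbox{\emph{for all}}\quad p,q\in\Sigma_k .
\label{shift}
\ee
\end{itemize}
Let $p_0\in\Sigma_k\setminus\cN_v$. By (L1) we can choose $q$ such that $t(p_0,q)\neq0$ and $\gamma$ is holomorphic and nonzero at $q$. Then
\be
\gamma(p)=\frac{s(p,q)}{\gamma(q)\,t(p,q)},
\label{ratio}
\ee
so $\gamma$ is holomorphic near $p_0$. For $d\geq3$ the remaining points of $\Sigma_k\setminus\{0\}$ are isolated points of a manifold of dimension at least two, so they are removable by Hartogs' theorem. For $d=2$ there are no such points. Thus $\gamma$ is holomorphic, and it has no zeros because $\gamma(p)\gamma(-p)=1$.

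Let $k>0$. For real orthonormal vectors $m_1$ and $m_2$, consider the complexified great circle
\[
p(z):=\frac k2\left[(z+z^{-1})m_1-i(z-z^{-1})m_2\right],\qquad z\in\C\setminus\{0\}.
\]
It is not contained in $\cN_v$. So (\ref{ratio}) expresses $\gamma(p(z))$ as a quotient of two holomorphic functions $F\not\equiv0$, each satisfying $\log|F(z)|\leq C(|z|+|z|^{-1})$. The mean of $\log|F|$ over $|z|=\rho$ is convex in $\log\rho$, so it is at least $-C'(1+|\log\rho|)$. It follows that the mean of $\big|\log|F|\big|$ is $O(\rho+\rho^{-1})$, and the same then holds for $\big|\log|\gamma(p(z))|\big|$.

Since $p(-z)=-p(z)$, the second equation in (\ref{gauge}) shows that $\gamma(p(z))$ has winding number zero. Hence it equals $\exp\sum_{j\in\mathbb Z}b_jz^j$. The Fourier coefficients of the real part of the exponent satisfy $|b_j\rho^j+b_{-j}^*\rho^{-j}|=O(\rho+\rho^{-1})$, which forces $b_j=0$ for $|j|\geq2$. So $\log\gamma$ is an affine function of $p$ on each great circle.

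For $d=2$ this gives $\gamma(p)=\pm e^{ia\cdot p}$. For $d\geq3$ the real sphere is simply connected, so $\gamma$ has a continuous logarithm on it, whose even part is constant by (\ref{gauge}). Extend the odd part to $\R^d$ as a homogeneous function of degree one. This function is linear on every plane through the origin, and hence linear. Again $\gamma(p)=\pm e^{ia\cdot p}$, first on the real sphere and then on $\Sigma_k$.

Now let $k=0$, and use (\ref{ratio}) with $p_0=0$. It extends $\gamma$ to a nonvanishing holomorphic function on a neighborhood of $0$ in $\C^d$. Let $ia$ be the gradient of its logarithm at $0$. For $p\in\Sigma_0$, the function $z\mapsto\gamma(zp)$ is entire, has no zeros, and is a quotient of two entire functions of exponential type. It is therefore of exponential type and equals $\gamma(0)e^{iza\cdot p}$, where $\gamma(0)^2=1$. This proves (L2).

Equation (\ref{shift}) has the form of (\ref{trans}), but the vector $a$ may be complex. We next exclude this possibility, adapting the reconstruction by exponentially growing solutions of Refs.~\cite{SU,novikov,nachman}.
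\begin{itemize}
\item[(L3)] \emph{If $d\geq3$ and (\ref{shift}) holds, then $a$ is real and $w(x)=v(x-a)$.}
\end{itemize}
For $h_1,h_2\in\cH_k$ let $t[h_1,h_2]:=\int h_1\cV_kh_2\,dx$, and define $s[h_1,h_2]$ in the same way for $w$. By (F2) and (F3), Eq.~(\ref{shift}) extends to
\be
s[h_1,h_2]=t[h_1(\cdot+a),h_2(\cdot+a)] .
\label{shift2}
\ee
For $p\in\Sigma_k$, the distribution $E_p:=e_pg_p$ is a fundamental solution of $-\nabla^2-k^2$. Thus $H_p:=E_p-G_k$ belongs to $\cH_k$. For large $|p|$, the bound (\ref{hor}) shows that the equation
\be
u=e_p-E_p*(vu)
\label{cgo}
\ee
has a unique solution in $L^2(B)$, and that $u=e_p(1+r)$ with $\|r\|_{L^2(B)}=O(1/|p|)$. The same is true with $w$ in place of $v$.

Put $h:=e_p-H_p*(vu)\in\cH_k$. Then $u=h-G_k*(vu)$, so $vu=\cV_kh$ and
\be
h(x)=e_p(x)-t[H_p(x-\cdot),h].
\label{h-eq}
\ee
Both sides are entire in $x$, so this holds for all $x\in\C^d$. Define $\tilde h(x):=e^{ia\cdot p}h(x-a)$. By (\ref{shift2}) and (\ref{h-eq}),
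\[
s[H_p(x-\cdot),\tilde h]=e^{ia\cdot p}\,t[H_p(x-a-\cdot),h]=e_p(x)-\tilde h(x).
\]
This says that $\tilde u:=(1+G_kw)^{-1}\tilde h$ solves (\ref{cgo}) with $w$ in place of $v$. Hence $\tilde u=e_p(1+\tilde r)$ with $\|\tilde r\|_{L^2(B)}=O(1/|p|)$. For $q\in\Sigma_k$, Eq.~(\ref{shift2}) gives $s[e_q,\tilde h]=e^{ia\cdot(p+q)}t[e_q,h]$, that is,
\[
\int e_{p+q}\,w\,(1+\tilde r)\,dx=e^{ia\cdot(p+q)}\int e_{p+q}\,v\,(1+r)\,dx .
\]
Given $\xi\in\R^d$, choose real orthonormal vectors $m_1$ and $m_2$ orthogonal to $\xi$, which is possible because $d\geq3$. Take
\[
p=\frac\xi2+\sqrt{\rho^2+k^2-|\xi|^2/4}\;m_1+i\rho\,m_2,\qquad q=\xi-p,
\]
and let $\rho\to\infty$. With $\hat v(\xi):=\int e_\xi v\,dx$, we find
\be
\hat w(\xi)=e^{ia\cdot\xi}\,\hat v(\xi),\qquad \xi\in\R^d .
\label{fourier}
\ee

In any dimension, (\ref{fourier}) forces $b:={\rm Im}\,a$ to vanish. Otherwise, choose $\xi_0$ with $\hat v(\xi_0)\neq0$ and let $F(y):=\hat v(\xi_0+yb)$. This is a nonzero entire function of exponential type that is bounded for real $y$, so $\int\log|F(y)|\,(1+y^2)^{-1}dy>-\infty$ \cite{koosis}. But $\hat w$ is bounded, so (\ref{fourier}) gives $|F(y)|\leq Ce^{|b|^2y}$, and the integral diverges to $-\infty$. Thus $a$ is real, and (L3) follows.

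We can now prove (B). Let $d\geq2$ and $k>0$, and suppose that $v$ and $w$ have the same minors of order $N\leq3$ on $\Omega$. For $p_1,p_2,p_3\in\Sigma_k$ write $t_{ij}:=t(-p_i,p_j)$ and $s_{ij}:=s(-p_i,p_j)$. Expanding the minors and continuing analytically, we obtain
\begin{align}
s_{12}s_{21}&=t_{12}t_{21},\label{pair}\\
s_{12}s_{23}s_{31}+s_{21}s_{32}s_{13}&=t_{12}t_{23}t_{31}+t_{21}t_{32}t_{13}\label{triple}
\end{align}
everywhere on $\Sigma_k^3$. The following argument is an analytic version of one familiar from the study of matrices and kernels with equal principal minors \cite{loewy,mantelos}. By (\ref{pair}), the two terms on the left of (\ref{triple}) have the same product as the two on the right. Hence
\[
(s_{12}s_{23}s_{31}-t_{12}t_{23}t_{31})(s_{12}s_{23}s_{31}-t_{21}t_{32}t_{13})=0 .
\]
Since $\Sigma_k^3$ is connected, one of the factors vanishes identically. Replacing $v$ by $\check v$ exchanges the two factors, so we may assume that it is the first.

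By (L1) and (\ref{pair}), neither $t$ nor $s$ vanishes identically. Dividing by $t$ and using (\ref{pair}), we get $s_{12}/t_{12}=(s_{13}/t_{13})/(s_{23}/t_{23})$. Fix $p_3$ so that neither $t(\cdot,p_3)$ nor $s(\cdot,p_3)$ vanishes identically, and let $\gamma(p):=s(p,p_3)/t(p,p_3)$. Then
\[
s(p,q)/t(p,q)=\gamma(p)/\gamma(-q).
\]
The left-hand side is symmetric in $p$ and $q$, so $\gamma(p)\gamma(-p)$ is a nonzero constant. After rescaling $\gamma$, we arrive at (\ref{gauge}).

For $d\geq3$, (L2) and (L3) now show that
\be
w(x)=v(x-a)\qquad\mbox{or}\qquad w(x)=v(a-x)
\label{alt}
\ee
for some $a\in\R^d$. In other words, \emph{the principal minors of order at most three, at one wavenumber, determine a potential up to translation and parity}. Take $w=v^*$. In the first case $|v(x)|=|v(x-a)|$, so $a=0$ because the support is compact, and $v$ is real. In the second case $v$ is $\cP\cT$-symmetric about $a/2$. This proves (B).

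For (C) we must do without (\ref{triple}). A substitute comes from the fact that at low energies the right-hand side of (\ref{res}) has rank one to leading order. Let $w=v^*$. The hypothesis on $\psi_0$ means that $0\notin\cN_v$. By (F4), all small $k>0$ are admissible, and (\ref{pair}) holds for them by analytic continuation. Thus
\be
t_v(\pm k;p,q)\,t_v(\pm k;-p,-q)=t_w(\pm k;p,q)\,t_w(\pm k;-p,-q)
\label{pairk}
\ee
for $p,q\in\Sigma_k$, where the equation with the lower sign follows from the other by (\ref{conj}).

Let $t$ and $s$ now denote the amplitudes of $v$ and $w$ at $k=0$, and put
\begin{align*}
\phi(p)&:=t(p,0), & \Phi(p,q)&:=\phi(p)\phi(q),\\
\chi(p)&:=s(p,0), & \Xi(p,q)&:=\chi(p)\chi(q).
\end{align*}
A check over a function will mean that all its arguments change sign. Each $p\in\Sigma_0$ is a limit of points $p_k\in\Sigma_k$ as $k\to0$. For $p\neq0$ we can take $p_k=p+k^2p^*/(2|p|^2)$, and for $p=0$ any real point of $\Sigma_k$. By (\ref{res}) and (F4),
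\[
\frac{t_v(k;p_k,q_k)-t_v(-k;p_k,q_k)}{-i\kappa(k)\,|S^{d-1}|}\longrightarrow\Phi(p,q),
\]
and the corresponding limit for $w$ is $\Xi(p,q)$. We take the limit of (\ref{pairk}), and also of the difference of its two versions divided by $\kappa(k)$. This gives
\be
t\,\check t=s\,\check s,\qquad t\,\check\Phi+\check t\,\Phi=s\,\check\Xi+\check s\,\Xi
\label{zero}
\ee
on $\Sigma_0\times\Sigma_0$. Setting $q=0$ in the first equation yields $\phi\check\phi=\chi\check\chi$. By (L1), $\phi\not\equiv0$ on $\Sigma_0$, and so $\chi\not\equiv0$ as well.

Consequently the two terms on each side of the second equation in (\ref{zero}) have the same product. As before, connectedness implies that either $s\check\Xi=t\check\Phi$ or $s\check\Xi=\check t\Phi$ identically. Replacing $v$ by $\check v$ if necessary, while keeping $w$ fixed, we may assume the former. This is (\ref{gauge}) with $\gamma=\check\phi/\check\chi$. Now (L2) and (L3) with $k=0$ give (\ref{alt}), which proves (C).

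Next, let $d=2$ and $w=v^*$, and assume the hypothesis of (D). By (F4), the minors of $v$ and $w$ of order $N\leq3$ agree for all large $k$. By (L1), $\cN_v$ is countable, so there are $k_j\to\infty$ for which $\Sigma_{k_j}$ meets neither $\cN_v$ nor $\cN_{\check v}=-\cN_v$. The derivation of (\ref{gauge}) and (L2) apply at each $k_j$. After passing to a subsequence and possibly replacing $v$ by $\check v$, we have (\ref{shift}) at every $k_j$, with some $a_j\in\C^2$.

Every $\xi\in\R^2$ with $|\xi|\leq2k_j$ is the sum of two real points $p,q\in\Sigma_{k_j}$. For these, (F4) gives $t(p,q)=\hat v(\xi)+O(1/k_j)$ and $s(p,q)=\hat w(\xi)+O(1/k_j)$, uniformly in $\xi$. Hence $e^{ia_j\cdot\xi}\to\hat w(\xi)/\hat v(\xi)$ uniformly on a small disk where $\hat v\hat w\neq0$. Dividing by the value at the center, shrinking the disk, and taking the principal logarithm, we see that $a_j$ converges to some $a\in\C^2$. So (\ref{fourier}) holds on the disk, and then everywhere by analyticity. We have seen that this makes $a$ real and gives (\ref{alt}). This proves the first half of (D).

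The counterexamples that complete (D) and (E) are as follows.
\begin{itemize}
\item For $d=2$, fix $K\in\R^2$ with $|K|=k$ and a nonzero function $\eta\geq0$ in $C_c^\infty(B)$, and let
\be
v:=i\nabla^2\eta-|\nabla\eta|^2-2K\cdot\nabla\eta .
\label{CI}
\ee
We take $\eta$ small enough in $C^2$ for $k$ to be admissible. This potential is not real. If it were $\cP\cT$-symmetric about $c$, then $\eta(x)+\eta(2c-x)$ would be harmonic with compact support, hence zero, which is impossible.

Potentials of the form (\ref{CI}) are known to support the constant-intensity wave $\omega:=e^{i(K\cdot x+\eta)}$ at the energy $k^2$ \cite{makris,kresic}. Likewise, $v^*$ supports $\omega^*=1/\omega$. This makes $v^*$ a Moutard transform \cite{matveev} of $v$. Explicitly, let $J$ be the rotation by $\pi/2$, and let $\psi$ solve the Schr\"odinger equation for $v$. The vector field $\omega\nabla\psi-\psi\nabla\omega$ has no divergence, so
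\[
\nabla\theta=J(\omega\nabla\psi-\psi\nabla\omega)
\]
defines $\theta$ up to a constant. Since $\omega^{-2}\nabla\theta=J\nabla(\psi/\omega)$ has no divergence either, $\tilde\psi:=\theta/\omega$ solves the equation for $v^*$. Outside $B$ we have $\omega=e_K$, and with $\nabla_\pm:=\nabla\pm iK$ the relation between the two solutions is
\be
\nabla_+\tilde\psi=J\nabla_-\psi .
\label{mout}
\ee

For real $q\in\Sigma_k$ with $q\neq\pm K$, the vectors $q\pm K$ are orthogonal. So $J(q-K)=\mu(q)(q+K)$ for a nonzero real number $\mu(q)$. Let $\psi=e_q-G_k*\sigma$, with $\sigma=v\psi$, be the scattering solution. Since $e_K$ is not scattered, reciprocity gives $\int e_K\sigma\,dx=t(q,K)=0$. Thus $e_K\sigma$ is the divergence of a smooth vector field $Y$ supported in $B$, and
\[
\psi=e_q-\nabla_+\cdot\mathcal A,\qquad \mathcal A:=G_k*(e_{-K}Y).
\]
A direct calculation, using $\nabla_+\cdot\nabla_-=\nabla^2+k^2$, shows that
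\[
J\nabla_-(\nabla_+\cdot\mathcal A)=\nabla_+\big((J\nabla_-)\cdot\mathcal A\big)+(\nabla^2+k^2)J\mathcal A .
\]
The last term vanishes outside $B$. Hence $\mu(q)e_q-(J\nabla_-)\cdot\mathcal A$ solves (\ref{mout}) there. The exterior of $B$ is connected, so this function equals $\tilde\psi$ there for a suitable choice of the constant in $\theta$.

Therefore $\tilde\psi$ is the scattering solution for $v^*$ with the incident wave $\mu(q)e_q$. On the far field of $\mathcal A$ in the direction $n'$, the operator $\nabla$ acts as $ikn'$. So the far field of $\tilde\psi$ is $\mu(kn')$ times that of $\psi$, and
\[
f_{v^*}(k;n',n)=\frac{\mu(kn')}{\mu(kn)}\,f_v(k;n',n)\qquad\mbox{for}\quad n,n'\neq\pm K/k .
\]
By continuity, all principal minors of $v$ and $v^*$ agree at $k$. This completes the proof of (D).

\item For $d=1$, let $u$ be a potential with $u(-x)^*=u(x)$, and let
\[
v(x):=\sum_{j=1}^m u(x-x_j),
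\]
where the terms are supported in disjoint intervals and the positions $x_j$ are otherwise arbitrary. Let $M_{ij}$ be the entries of the transfer matrix of $u$. The transfer matrix $\bM$ of $v$ is the ordered product of the matrices
\[
\left[\begin{array}{cc}M_{11}&e^{-2ikx_j}M_{12}\\ e^{2ikx_j}M_{21}&M_{22}\end{array}\right],
\]
and $1/T$ is its lower diagonal entry \cite{review}. Each monomial in this entry contains equally many factors $M_{12}$ and $M_{21}$. So $T$ depends on $u$ only through $M_{11}$, $M_{22}$, and $M_{12}M_{21}$.

The potential $v^*$ is the same array built from $u^*=\check u$. Parity fixes $M_{11}$ and $M_{22}$ and exchanges $M_{12}$ with $-M_{21}$ \cite{jpa-2014}. Therefore $v$ and $v^*$ have the same transmission amplitude, that is, $T(-k)=T(k)^*$. By the proof of (A), Eqs.~(\ref{e1}) and (\ref{e2}) hold. The same argument applies to every real multiple of $v$.

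For example, let $u(x)=i\,{\rm sgn}(x)$ for $|x|<1$ and $u(x)=0$ otherwise, and place three copies at $0$, $3$, and $7$. Then $v$ is not real, and its support has no center of symmetry. This proves (E) and contradicts the proposal of Ref.~\cite{ahmed} quoted above.

At a fixed coupling constant, other examples are provided by the Wadati potentials $-\beta^2+i\beta'$ with real $\beta\in C_c^\infty(\R)$ \cite{wadati}, which are supersymmetric partners of their complex conjugates. Transport of $\cP\cT$-symmetric type in certain bilayer arrays that lack this symmetry is reported in Ref.~\cite{ramirez}.
\end{itemize}

Two remarks on (B) are in order. First, it covers mirror reflections and rotations combined with time reversal. For an orthogonal matrix $O$, apply (\ref{alt}) to $w(x)=v(Ox)^*$. This shows that, for $d\geq3$, the relations $\Delta_N(-k;On_1,\dots,On_N)=\Delta_N(k;n_1,\dots,n_N)^*$ with $N\leq3$ hold at one admissible wavenumber if and only if $v(Ox)^*=v(a\pm x)$ for some $a$ and one of the two signs. Second, finite range cannot be replaced by rapid decay. If $v$ is a small Schwartz function whose Fourier transform is supported in the half-space $\xi_1>2k$, then every term of the Born series for $f(\pm k;n',n)$ vanishes, as for the invisible potentials of Ref.~\cite{LM-inv}. Such a potential satisfies (\ref{U}) at $k$ trivially and need not have either symmetry.

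In conclusion, the relations that real and $\cP\cT$-symmetric potentials share on the line are the one-dimensional case of a reality condition on the principal minors of the scattering amplitude. For bounded finite-range potentials this condition characterizes the two classes at a single wavenumber if $d\geq3$, and on an interval of wavenumbers if $d=2$. It does not characterize them if $d=1$. We have not determined whether the zero-energy hypothesis in (C) can be dropped, or whether for $d\geq2$ the relation (\ref{optical}) alone, imposed at all wavenumbers, already forces one of the two symmetries.

\end{document}
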